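\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dy}{\,\mathrm{d}y}

\begin{document}

\title{On Goldbach numbers in short intervals via Weil's explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, we give a short proof of the theorem of Chirre and Hagen that $(x,x+123\log^2x]$ contains a sum of two odd primes whenever $x\geq 2$. The mean square estimate for primes in short intervals is replaced by one application of the Cauchy--Schwarz inequality in Weil's explicit formula. For $x\geq 4$, the same proof lowers the constant from $123$ to $2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Goldbach number} is a sum of two odd primes, and Goldbach's conjecture predicts that every even integer from $6$ onwards is one. Oliveira e Silva, Herzog and Pardi \cite{OHP} have verified this up to $4\cdot 10^{18}$. Beyond that range, one way to measure progress is by the length $H$ for which $(x,x+H]$ is known to contain a Goldbach number.

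Under the Riemann Hypothesis (RH), Linnik \cite{Linnik} showed that $H=\log^{3+\varepsilon}x$ is admissible for large $x$. K\'atai \cite{Katai} and Montgomery--Vaughan \cite{MV} reduced this to $H=O(\log^2x)$ by means of Selberg's mean square estimate for primes in short intervals \cite{Selberg}. Languasco--Perelli \cite{LP} later found a proof closer to Linnik's, and Pintz \cite{Pintz} has recently given a very short deduction from Selberg's estimate, with an unspecified constant.\footnote{Pintz refers to a recent proof of RH. We make no use of it, and keep RH as a hypothesis.}

Explicit versions, valid for all $x\geq 2$, are due to Cully-Hugill--Dudek \cite{CD}, with $H=9696\log^2x$, and to Chirre--Hagen \cite{CH}, with $H=123\log^2x$. In both papers nearly all of the work goes into bounding Selberg's integral
\[
J_\theta(x,\delta)=\int_1^x\big(\theta((1+\delta)y)-\theta(y)-\delta y\big)^2\dy,
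\qquad \theta(y)=\sum_{p\leq y}\log p.
\]
Chirre and Hagen first treat the analogous integral for $\psi$, by the averaging method of Saffari--Vaughan \cite{SV} and estimates for double sums over zeros. They then pass from $\psi$ to $\theta$ through an explicit second moment of $\zeta'/\zeta(1+it)$, part of which is computed numerically.

The aim of this note is to prove their theorem without Selberg's integral. The shorter argument also gives a smaller constant.

\begin{theorem}\label{main}
Assume RH. For every $x\geq 2$, the interval $(x,x+123\log^2x]$ contains a Goldbach number. If $x\geq 4$, so does the interval $(x,x+2\log^2x]$.
\end{theorem}

Our approach is as follows. Under RH, the sum over zeros in the explicit formula defines a positive semidefinite form, as Weil observed in \cite{Weil}. We evaluate it on the indicator functions of two sets: a short interval $A$ ending at $1$, and a set $B$ that misses the dilate $nA$ for every prime power $n$. In the mixed term $\langle A,B\rangle$ the sum over prime powers vanishes, and in $\langle A,A\rangle$ and $\langle B,B\rangle$ its sign allows us to discard it. Only elementary integrals remain, and the Cauchy--Schwarz inequality bounds the measure of $B$. A long gap between Goldbach numbers would produce a set $B$ that is too large.

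We quote two results: Weil's explicit formula, which is an unconditional identity, and the verification \cite{OHP}, which \cite{CD} and \cite{CH} also use. The proof requires no explicit zero-counting estimate, no bound for $\zeta'/\zeta$, no form of the prime number theorem, and no further machine computation.

Several of the ingredients come from earlier work. The reflection $y\mapsto x-y$ in the last step is that of Montgomery--Vaughan \cite{MV}. Bounding a single prime gap by a test function concentrated on it is a standard device, see for instance \cite{Dudek, CMS}; here all the large gaps enter one test function. Weil's form on indicator functions of intervals appears in the work of Suzuki \cite{Suzuki}, and our use of Cauchy--Schwarz is analogous to the expander mixing lemma \cite{AC}.

Section~\ref{sec:lemmas} contains two lemmas on Weil's form. In Section~\ref{sec:bound} we bound the measure of $B$, and in Section~\ref{sec:proof} we deduce Theorem~\ref{main}.

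\section{Lemmas related to the explicit formula}\label{sec:lemmas}

Throughout, $\Lambda$ is the von Mangoldt function, primes count as prime powers, and $\rho$ runs over the non-trivial zeros of $\zeta(s)$ with multiplicity. We use Weil's explicit formula \cite{Weil} as stated by Bombieri in \cite[Section 5]{Bombieri}. Let $f$ be continuous, piecewise $C^1$ and compactly supported in $(0,\infty)$, and put $\widetilde f(s)=\int_0^\infty f(t)t^{s-1}\dt$ and $f^*(t)=f(1/t)/t$. Then
\begin{equation}\label{weil}
\sum_\rho\widetilde f(\rho)=\widetilde f(0)+\widetilde f(1)-\sum_{n\geq 2}\Lambda(n)\big(f(n)+f^*(n)\big)-cf(1)
-\int_1^\infty\frac{tf(t)+tf^*(t)-2f(1)}{t^2-1}\dt,
\end{equation}
where $c=\log 4\pi+\gamma_0=3.108\ldots$ and $\gamma_0$ is Euler's constant.

Call a set \emph{simple} if it has the form $A=\bigcup_{j=1}^k[a_j,b_j)$ with $k\geq 1$ and $0<a_1<b_1<\dots<a_k<b_k<\infty$. We write $|A|$ for its Lebesgue measure, $tA=\{ty:y\in A\}$ for its dilates, and
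\[
E(A)=\sum_{j=1}^k(a_j+b_j),\qquad \lambda(A)=\int_A\frac{\mathrm{d}y}{y},\qquad M_A(s)=\int_Ay^{s-1}\dy.
\]
For simple sets $A$ and $B$ we define
\[
\langle A,B\rangle=\sum_\rho\overline{M_A(\rho)}\,M_B(\rho).
\]
The terms are $O_{A,B}(|\rho|^{-2})$, so the series converges absolutely.

\begin{lemma}\label{identity}
Assume RH. Let $A$ and $B$ be simple sets, and put $m(t)=|B\cap tA|+|A\cap tB|$. Then
\[
\langle A,B\rangle=|A|\lambda(B)+|B|\lambda(A)-\sum_{n\geq 2}\frac{\Lambda(n)}{n}\,m(n)-c\,|A\cap B|+\int_1^\infty\frac{m(1)-m(t)}{t^2-1}\dt.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto|B\cap tA|$ is continuous, piecewise linear and compactly supported in $(0,\infty)$. We may therefore apply \eqref{weil} to
\[
f(t)=\frac{|B\cap tA|}{t}=\int_A\mathbf 1_B(ty)\dy.
\]
Here $tf(t)+tf^*(t)=m(t)$ and $f(1)=|A\cap B|=m(1)/2$. By Fubini's theorem,
\begin{equation}\label{mellin}
\widetilde f(s)=\int_0^\infty|B\cap tA|\,t^{s-2}\dt=M_A(1-s)M_B(s).
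\end{equation}
In particular, $\widetilde f(0)=|A|\lambda(B)$ and $\widetilde f(1)=|B|\lambda(A)$. Finally, RH gives $1-\rho=\overline\rho$, so the left-hand side of \eqref{weil} is $\langle A,B\rangle$.
\end{proof}

\begin{lemma}\label{diagonal}
Assume RH. Every simple set $A$ satisfies
\[
0\leq\langle A,A\rangle\leq|A|\left(\log\frac{E(A)}{|A|}+2\lambda(A)-2\right).
\]
\end{lemma}

\begin{proof}
The lower bound is clear from the definition. Take $B=A$ in Lemma~\ref{identity}, so that $m(1)-m(t)=2|A\setminus tA|$. Since $m(n)\geq 0$ and $c>3$,
\begin{equation}\label{drop}
\langle A,A\rangle\leq|A|\big(2\lambda(A)-3\big)+\int_1^\infty\frac{2|A\setminus tA|}{t^2-1}\dt.
\end{equation}
Let $S=\sum_ja_j$, so that $E(A)=2S+|A|$. For $t>1$ we have $A\setminus tA\subset\bigcup_j[a_j,ta_j)$, and hence $|A\setminus tA|\leq\min\{(t-1)S,|A|\}$. Splitting the integral in \eqref{drop} at $\tau=1+|A|/S$, we find that it is at most
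\[
\int_1^\tau\frac{2S}{t+1}\dt+\int_\tau^\infty\frac{2|A|}{t^2-1}\dt
\leq S(\tau-1)+|A|\log\frac{\tau+1}{\tau-1}
=|A|\left(1+\log\frac{E(A)}{|A|}\right).\qedhere
\]
\end{proof}

\section{An explicit bound for intervals without prime powers}\label{sec:bound}

The next result takes the place of the bound for $J_\theta(x,\delta)$. Its hypothesis says that, for each $y\in B$, there is no prime power in $(y,y/(1-\delta)]$. Estimates for the measure of such sets go back to Selberg \cite{Selberg}; for a related explicit bound on the sum of large prime gaps, see \cite[Section 5]{EHK}.

\begin{theorem}\label{measure}
Assume RH. Let $0<\delta\leq\frac1{10}$ and $A=[1-\delta,1)$. If $B\subset[1/\delta,\infty)$ is a simple set that is disjoint from $nA$ for every prime power $n$, then
\[
\delta|B|\leq\left(\log\frac1\delta-1\right)\left(\log\frac{E(B)}{|B|}+2\lambda(B)-2\right).
\]
\end{theorem}

\begin{proof}
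We apply Lemma~\ref{identity}. For $t\geq 1$ the set $A\cap tB$ is empty, so $m(t)=|B\cap tA|\leq|B|$. Moreover, $B\cap tA$ is empty when $t\leq 1/\delta$ and when $t$ is a prime power. Thus $m(1)$, $|A\cap B|$ and the sum over $n$ all vanish, while \eqref{mellin} at $s=0$ gives $|A|\lambda(B)=\int_{1/\delta}^\infty m(t)t^{-2}\dt$. As $\lambda(A)=-\log(1-\delta)\geq\delta+\delta^2/2$, it follows that
\[
\langle A,B\rangle=|B|\lambda(A)-\int_{1/\delta}^\infty\frac{m(t)}{t^2(t^2-1)}\dt
\geq|B|\left(\delta+\frac{\delta^2}{2}\right)-|B|\int_{1/\delta}^\infty\frac{\mathrm{d}t}{t^3}=\delta|B|.
\]
By the Cauchy--Schwarz inequality in the sum over zeros,
\begin{equation}\label{cs}
(\delta|B|)^2\leq\langle A,A\rangle\langle B,B\rangle.
\end{equation}
We bound both factors by Lemma~\ref{diagonal}. For the first, $|A|=\delta$, $E(A)<2$ and $\log 2+2\lambda(A)\leq\log\frac{200}{81}<1$, so $\langle A,A\rangle\leq\delta(\log(1/\delta)-1)$. Dividing \eqref{cs} by $\delta|B|$ completes the proof.
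\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

If $2\leq x<4$, then $6=3+3$ lies in $(x,x+123\log^2x]$, so it is enough to prove the second assertion. If $4\leq x<10^{18}$, the even integer in $(x,x+2]$ is a Goldbach number by \cite{OHP}, and $2<2\log^2x$.

Now let $x\geq 10^{18}$, and set
\[
L=\log x,\qquad h=2L^2,\qquad \delta=\frac{h}{x+h},\qquad A=[1-\delta,1),\qquad W=\left[\frac xL,\,x-\frac xL\right).
\]
Then $L>41$ and
\begin{equation}\label{delta}
\frac{L^2}{x}\leq\delta\leq\frac{2L^2}{x}\leq\frac1L.
\end{equation}
Let $B$ be what remains of $W$ after removing $nA$ for every prime power $n$. Suppose that $(x,x+h]$ contains no Goldbach number. We shall obtain incompatible bounds for $\delta|B|$.

\subsection{The lower bound}
Let $U$ be the part of $W$ covered by the intervals $pA$ with $p$ an odd prime. If $y\in pA$ and $x-y\in qA$, then
\[
(1-\delta)(p+q)\leq x<p+q,\qquad\text{that is,}\qquad x<p+q\leq x+h.
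\]
By our supposition, $U$ and $x-U$ are therefore disjoint. Both lie in the closure of $W$, so $|W\setminus U|\geq|W|/2=x/2-x/L$.

If $nA$ meets $W$, then $2<n<x$, because $x/L>2$ and $\delta\leq 1/L$. So the prime powers still to be considered are of the form $n=p^k$ with $p\leq\sqrt x$ and $2\leq k\leq 2L$. There are at most $2L\sqrt x$ of them, and each removes a length of at most $\delta n\leq h$. Using $\delta x=h-\delta h$ and \eqref{delta}, we get
\[
\delta|B|\geq(h-\delta h)\left(\frac12-\frac1L\right)-2L\sqrt x\,\delta h
\geq L^2-2L-3L\sqrt x\,\delta h
\geq L^2-2L-\frac{12L^5}{\sqrt x}.
\]
The last fraction is decreasing for $x\geq 10^{18}$, so it is less than $12\cdot 42^5/10^9<2$. Hence
\begin{equation}\label{lower}
\delta|B|>(L-1)^2-3.
\end{equation}
The right-hand side exceeds $4L^2/5$, so \eqref{delta} also gives $|B|>2x/5$.

\subsection{The upper bound}
The set $B$ is simple, and by \eqref{delta} it satisfies the hypotheses of Theorem~\ref{measure}. The left endpoints of its components are distinct integers below $x$, with the possible exception of $x/L$. Since $E(B)$ is twice their sum plus $|B|$, and $|B|\leq x-2x/L$, we have
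\[
E(B)\leq x(x+1)+\frac{2x}{L}+|B|\leq x(x+2).
\]
Together with \eqref{delta} and $B\subset[x/L,x)$, this gives
\[
\frac{E(B)}{|B|}\leq\frac52(x+2)\leq ex,\qquad \lambda(B)\leq\log L,\qquad \log\frac1\delta\leq L-2\log L.
\]
Both factors in Theorem~\ref{measure} are non-negative, and we conclude that
\[
\delta|B|\leq(L-1-2\log L)(L-1+2\log L)=(L-1)^2-4\log^2L.
\]
Since $4\log^2L>3$, this contradicts \eqref{lower}, and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AC} N. Alon and F. R. K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{Bombieri} E. Bombieri, \emph{The Riemann Hypothesis}, in: The Millennium Prize Problems, Clay Math. Inst. and Amer. Math. Soc., 2006, 107--124.

\bibitem{CMS} E. Carneiro, M. B. Milinovich and K. Soundararajan, \emph{Fourier optimization and prime gaps}, Comment. Math. Helv. \textbf{94} (2019), 533--568.

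\bibitem{CH} A. Chirre and M. V. Hagen, \emph{On Goldbach numbers in short intervals}, arXiv:2512.23534.

\bibitem{CD} M. Cully-Hugill and A. W. Dudek, \emph{An explicit mean-value estimate for the PNT in intervals}, arXiv:2206.00433.

\bibitem{Dudek} A. W. Dudek, \emph{On the Riemann hypothesis and the difference between primes}, arXiv:1402.6417.

\bibitem{EHK} P. L. Erd\H{o}s, G. Harcos, S. R. Kharel, P. Maga, T. R. Mezei and Z. Toroczkai, \emph{The sequence of prime gaps is graphic}, arXiv:2205.00580.

\bibitem{Katai} I. K\'atai, \emph{A remark on a paper of Ju. V. Linnik} (Hungarian), Magyar Tud. Akad. Mat. Fiz. Oszt. K\"ozl. \textbf{17} (1967), 99--100.

\bibitem{LP} A. Languasco and A. Perelli, \emph{On Linnik's theorem on Goldbach numbers in short intervals and related problems}, Ann. Inst. Fourier \textbf{44} (1994), 307--322.

\bibitem{Linnik} Yu. V. Linnik, \emph{Some conditional theorems concerning the binary Goldbach problem} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{16} (1952), 503--520.

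\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The exceptional set in Goldbach's problem}, Acta Arith. \textbf{27} (1975), 353--370.

\bibitem{OHP} T. Oliveira e Silva, S. Herzog and S. Pardi, \emph{Empirical verification of the even Goldbach conjecture and computation of prime gaps up to $4\cdot 10^{18}$}, Math. Comp. \textbf{83} (2014), 2033--2060.

\bibitem{Pintz} J. Pintz, \emph{On Goldbach numbers in short intervals}, arXiv:2612.46954.

\bibitem{SV} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences. II}, Ann. Inst. Fourier \textbf{27} (1977), no. 2, 1--30.

\bibitem{Selberg} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. \textbf{47} (1943), no. 6, 87--105.

\bibitem{Suzuki} M. Suzuki, \emph{Aspects of the screw function corresponding to the Riemann zeta function}, arXiv:2206.03682.

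\bibitem{Weil} A. Weil, \emph{Sur les ``formules explicites'' de la th\'eorie des nombres premiers}, Comm. S\'em. Math. Univ. Lund (1952), Tome suppl\'ementaire, 252--265.

\end{thebibliography}

\end{document}
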